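# From pointwise to uniform convergence of data depth: optimal rates and exact conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyckerhoff proved that, under regularity conditions, pointwise convergence of convex depth functions implies uniform convergence of the depths and of their trimmed regions. We prove a finite, quantitative form of this theorem with optimal exponents. For a Lipschitz depth on $\mathbb R^d$ with sufficiently light tails, accuracy $\varepsilon$ at $O(\varepsilon^{-(d+1)/2})$ suitable points forces accuracy $O(\varepsilon)$ everywhere. This converts pointwise statistical rates into best possible uniform rates. We also give necessary and sufficient conditions for all twelve implications between Dyckerhoff's four modes of convergence, and we characterize the distributions whose sample zonoid depth is uniformly consistent.

## 1. Setting and previous results

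Let $\mathcal Q$ be the class of nonzero functions $f:\mathbb R^d\to[0,\infty)$ whose regions $\{f\ge\alpha\}$, $\alpha>0$, are compact and convex. A *convex depth* in the sense of [8] assigns to distributions $P$ functions $D(\cdot|P)\in\mathcal Q$ in an affine invariant way.

Throughout, $f\in\mathcal Q$ is scaled so that $\max f=1$, and $K_\alpha=\{f\ge\alpha\}$. For $f_n\in\mathcal Q$ put $K^n_\alpha=\{f_n\ge\alpha\}$. We write $\delta_H$ for Hausdorff distance (infinite if a set is empty) and $|K|$ for volume. The four modes of convergence are:

- **PtwD**, **UniD**: $f_n\to f$ pointwise, respectively uniformly.
- **PtwR**, **ComR**: $\delta_H(K^n_\alpha,K_\alpha)\to0$ for each $\alpha\in(0,1)$, respectively uniformly on compact subsets of $(0,1)$.

The range condition **RC** is $\limsup_n\max f_n\le1$. We call $f$ *strictly monotone* if $K_\alpha=\operatorname{cl}\{f>\alpha\}$ for $0<\alpha<1$. The map $\alpha\mapsto K_\alpha$ is always left continuous, and it is continuous exactly when $f$ is strictly monotone [8, Theorem 3.2].

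**Dyckerhoff's theorem** [8, Theorems 4.2–4.8, convex case]. *Assume that every $K_\alpha$, $\alpha<1$, has interior points. If $f$ is continuous and RC holds, then each of PtwD and PtwR implies UniD. If $f$ is strictly monotone, then each of them implies ComR.*

This extends work of He and Wang [11] and Zuo and Serfling [19]. To my knowledge it is still the strongest result for general convex depths, and it gives no rates.

Later work concerns particular depths. Laketa and Nagy [15] gave weak conditions for strict monotonicity of halfspace depth, and treated angular depth in [17]. Brunel [4] and Ilienko, Molchanov and Turin [12] obtained rates for halfspace regions, using empirical processes indexed by halfspaces. Cascos and López-Díaz [5] gave sufficient conditions for uniform consistency of zonoid depth.

## 2. New results

### Finite test sets

Call a finite set $S$ an *$(\varepsilon,A)$-test set* for $f$ if, for every quasi-concave $g\ge0$,
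$$|g-f|\le\varepsilon\ \text{ on }S\quad\Longrightarrow\quad\|\min(g,1)-f\|_\infty\le A\varepsilon .$$
The truncation at $1$ plays the role of RC.

Call a continuous $f$ *regular* if, for some $c\in(0,1]$ and $a\ge1$,
$$K_\alpha+c\,\varepsilon\,\alpha^{1/(2d)}(K_\alpha-K_\alpha)\subset K_{\alpha-\varepsilon}\qquad(0<\varepsilon<\alpha<1),\tag{R1}$$
$$|K_t|\le t^{-a}|K_{1-t}|\qquad(0<t\le1/4).\tag{R2}$$

Every Lipschitz $f\in\mathcal Q$ with $f(x)=O(|x|^{-2d})$ is regular, because $\operatorname{diam}K_\alpha=O(\alpha^{-1/(2d)})$ and $K_{1-t}$ contains a ball of radius proportional to $t$. This includes the halfspace depth of every log-concave density. The Mahalanobis depth is also regular, with $c=1/4$. Regularity requires neither smoothness nor strict monotonicity.

**Theorem 1.** *Let $f$ be continuous and $0<\varepsilon\le1/2$.*

**(a)** *Let $R=\operatorname{diam}K_\varepsilon$, and let $\delta>0$ be such that $|x-y|\le\delta$ implies $|f(x)-f(y)|\le\varepsilon$. For each $\theta\in(0,1]$ there is an $(\varepsilon,A)$-test set with at most*
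$$A\,\varepsilon^{-1}(R/\delta)^{(d-1)/2+\theta}$$
*points, where $A=A(d,\theta)$.*

**(b)** *If $f$ is regular, there is an $(\varepsilon,A)$-test set with at most $A\,\varepsilon^{-(d+1)/2}$ points, where $A=A(d,c,a)$.*

**(c)** *For each $s\in(0,1]$ there is a compactly supported $s$-Hölder $f\in\mathcal Q$ whose $(\varepsilon,A)$-test sets, for any fixed $A$, need $\Omega(\varepsilon^{-1-(d-1)/(2s)})$ points.*

Thus (b) is optimal up to a constant, and (a) is optimal up to the arbitrarily small $\theta$. I do not know whether $\theta$ can be removed from (a).

Part (a) contains Dyckerhoff's implication from PtwD and RC to UniD, under the same hypothesis on $f$. It also shows that convergence is needed only on a countable set depending on $f$.

### Optimal transfer of rates

Let $f_n$ be random elements of $\mathcal Q$, such as sample depths under any sampling scheme. Probabilities are outer probabilities where necessary. For a compact interval $I\subset(0,1)$ and a level $\alpha\in(0,1)$ put
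$$E^{(1)}_n=\|\min(f_n,1)-f\|_\infty,\qquad E^{(2)}_n=\sup_{\beta\in I}\delta_H(K^n_\beta,K_\beta),\qquad E^{(3)}_n=\delta_H(K^n_\alpha,K_\alpha).$$
Let $\kappa_1=\kappa_2=(d+1)/2$ and $\kappa_3=(d-1)/2$.

**Theorem 2.** *Let $f$ be regular. For $i=2,3$ assume also that $\beta\mapsto K_\beta$ is locally Lipschitz on $(0,1)$. There are $A,\varepsilon_0>0$, independent of $f_n$, such that for $0<\varepsilon\le\varepsilon_0$,*
$$\Pr\big(E_n^{(i)}>A\varepsilon\big)\le A\,\varepsilon^{-\kappa_i}\sup_x\Pr\big(|f_n(x)-f(x)|>\varepsilon\big).\tag{1}$$
*In particular, let $\sigma_n\to0$ and $p\ge1$.*

**(a)** *If $\sup_x\mathbb E|f_n(x)-f(x)|^p\le\sigma_n^p$, then $E_n^{(i)}=O_P\big(\sigma_n^{p/(p+\kappa_i)}\big)$.*

**(b)** *If $\sup_{n,x}\mathbb E\exp\big(|f_n(x)-f(x)|^2/\sigma_n^2\big)<\infty$, then $E_n^{(i)}=O_P\big(\sigma_n\sqrt{\log(1/\sigma_n)}\big)$.*

*Whenever $\kappa_i>0$, each of these rates is attained by a convex depth with maximum $1$, evaluated on an i.i.d. Gaussian sample, with $\sigma_n\asymp n^{-1/2}$.*

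For example, a pointwise mean squared error $O(1/n)$ gives the uniform rate $n^{-2/(d+5)}$, and the rate $n^{-2/(d+3)}$ for a single region. Optimality refers to the class of all convex depths. A particular depth may do better.

### Exact conditions

Say that "X implies Y at $f$" if every sequence in $\mathcal Q$ satisfying X and RC satisfies Y. Consider three conditions:

- **Con:** $f$ is continuous.
- **Mon:** $f$ is strictly monotone.
- **Dim:** $d=1$, or each $K_\alpha$, $0<\alpha<1$, is the intersection of those $K_\beta$, $0<\beta\le\alpha$, that have interior points. An empty intersection means $\mathbb R^d$.

**Theorem 3.** *For every $f\in\mathcal Q$, the mode in a row implies the mode in a column at $f$ if and only if the listed condition holds.*

| | PtwD | UniD | PtwR | ComR |
|---|---|---|---|---|
| **PtwD** | – | Con | Mon and Dim | Mon and Dim |
| **UniD** | always | – | Mon | Mon |
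| **PtwR** | Con | Con | – | Mon |
| **ComR** | Con | Con | always | – |

Two things are new here. The full-dimensionality assumption is replaced by the exact, strictly weaker condition Dim. Necessity is proved at every $f$, whereas [8] gives individual counterexamples.

Working in $\mathcal Q$ loses nothing, since any $f,f_1,f_2,\dots\in\mathcal Q$ come from a single convex depth. Assign them to affinely inequivalent distributions on the vertices of a simplex, each with distinct weights. Extend by affine invariance, and use halfspace depth for all other distributions.

### Zonoid depth

Continuity is necessary for a statement about all sequences, but not for empirical ones. For $P$ with finite first moment, the zonoid depth is
$$Z(x)=\max\Big\{\nu(\mathbb R^d):\ 0\le\nu\le P,\ \int(y-x)\,d\nu(y)=0\Big\}.$$
Let $Z_n$ be the zonoid depth of an i.i.d. sample of size $n$ from $P$. The set $\mathcal C=\{Z>0\}$ is the convex core of $P$ [6]. For $x\in\mathcal C$ let
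$$T_x=\{\lambda(y-x):\lambda\ge0,\ y\in\mathcal C\},$$
with no closure taken.

**Theorem 4.** *We have $\|Z_n-Z\|_\infty\to0$ almost surely if and only if the cone $T_x$ is finitely generated for every $x\in\mathcal C$. If this fails at $x$, then almost surely $\|Z_n-Z\|_\infty\ge Z(x)$ for every $n$.*

For a product of Poisson laws, $\mathcal C$ is a closed orthant, so uniform consistency holds although $Z$ is discontinuous. If half the mass is uniform on a square and half sits at one corner, the uniform error is always at least $1/2$.

## 3. Nets on convex surfaces

For a convex body $K$ with $0\in\operatorname{int}K$, write $\gamma_K$ for its gauge, $h_K$ for its support function and $K^\circ$ for its polar. In this section $C$ denotes constants depending only on $d$. The centered Macbeath region at $y\in\operatorname{int}K$ is
$$M_K(y)=(K-y)\cap(y-K).$$

Packing such regions is a classical technique [2, 9]. The exponent $(d-1)/2$ for approximating a single body is due to Dudley [7] and Bronshtein and Ivanov [3]. Bound (2) below is a version of the covering theorem of Arya, da Fonseca and Mount [1], and we follow their idea of balancing primal and dual volumes. The refinement (3), and its use in Section 4, let us handle many nested bodies with uneven gaps.

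**Lemma 5** (cf. [9]). *If $y'\in y+\tau M_K(y)$ with $0\le\tau<1$, then*
$$(1-\tau)M_K(y)\subset M_K(y')\subset(1+\tau)M_K(y).$$

*Proof.* Write $y'=y+\tau h$ with $h\in M_K(y)$. The two inclusions follow from convexity and the identities
$$y'\pm(1-\tau)h'=\tau(y+h)+(1-\tau)(y\pm h'),\qquad y\pm\frac{h'}{1+\tau}=\frac{(y'\pm h')+\tau(y-h)}{1+\tau}.\qquad\square$$

**Lemma 6.** *For $0<\eta<1$,*
$$\int_{(1-\eta)K}|M_K(y)|^{-2}\,dy\le C\eta^{-d}|K^\circ|.$$

*Proof.* Put $B_y=(K-y)^\circ$ and $F(y)=\log|B_y|$. This is the universal barrier of [18]. We change variables by its gradient, in the manner of [13].

Let $\xi$ be uniform on $B_y$, and put $m=\mathbb E\xi$ and $\Sigma=\mathbb E\xi\xi^T$. Differentiating
$$|B_y|=\frac1d\int_{S^{d-1}}(h_K(u)-\langle y,u\rangle)^{-d}\,du$$
gives
$$\nabla F=(d+1)m,\qquad\nabla^2F=(d+1)(d+2)\Sigma-(d+1)^2mm^T\succeq(d+1)\Sigma .$$

Fix $h\in\mathbb R^d$, and let $p_0\in B_y$ attain $b=\max_{p\in B_y}|\langle p,h\rangle|$. On the subset $\frac34p_0+\frac14B_y$ of $B_y$ we have $|\langle p,h\rangle|\ge b/2$. Hence $h^T\Sigma h\ge4^{-d-1}b^2$. Since $b\le1$ means $h\in M_K(y)$, the ellipsoid $\{h:h^T\Sigma h\le4^{-d-1}\}$ lies in $M_K(y)$. Therefore
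$$|M_K(y)|^{-2}\le C\det\Sigma\le C\det\nabla^2F(y).$$

The map $\nabla F$ is injective because $F$ is strictly convex. For $y\in(1-\eta)K$ we have $K-y\supset\eta K$, so $\nabla F(y)\in(d+1)\eta^{-1}K^\circ$. The change of variables formula finishes the proof. $\square$

Fix $\eta,\tau\in(0,1]$. For $z\in\partial K$ put $M_z=M_{(1+\eta)K}(z)$. A *$\tau$-net* of $W\subset\partial K$ is a subset of $W$ that meets $z+\tau M_z$ for every $z\in W$.

**Lemma 7.** *Every $W\subset\partial K$ has a $\tau$-net $N$ with*
$$\#N\le C\tau^{-d}\eta^{-(d-1)/2}\big(|K^\circ|\,|K|\big)^{1/2}.\tag{2}$$
*Suppose that $J\subset K$ is a convex body with $0\in\operatorname{int}J$, and that $\gamma_J\ge1+w$ on $W$, where $\eta/3\le w\le1$. Then the same net satisfies*
$$\#N\le C\tau^{-d}\eta^{-(d-1)/2}\big(|K^\circ|\,|K\setminus J|/w\big)^{1/2}.\tag{3}$$

*Proof.* Put $\sigma=\tau/16$ and $U_z=z+\sigma M_z$, and let $\Gamma_z=\{\lambda y:\lambda>0,\ y\in U_z\}$. Convexity gives $\gamma_K\le1+\sigma\eta$ on $U_z$. Symmetry of $U_z$ about $z$ then gives $\gamma_K\ge1-\sigma\eta$ there. Note also that $\pm\eta z\in M_z$.

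*Counting.* Let $N\subset W$ be finite, with the cones $\Gamma_z$, $z\in N$, pairwise disjoint. Write $v_z=|M_z|$.

The sets $U_z$ lie in $(1-\eta/4)(1+\eta)K$. By Lemma 5, $|M_{(1+\eta)K}(y)|\le2^dv_z$ for $y\in U_z$. Lemma 6, applied to $(1+\eta)K$, gives
$$\sigma^d\sum_{z\in N}v_z^{-1}\le C\eta^{-d}|K^\circ|.\tag{4}$$

For a measurable cone $\Gamma$, the part of $\Gamma$ where $|\gamma_K-1|\le\eta$ has volume at most $C\eta|\Gamma\cap K|$. Thus
$$\sigma^d\sum_{z\in N}v_z\le C\eta|K|.\tag{5}$$

Under the additional hypothesis, let $U_z^+=\{y\in U_z:\gamma_J(y)\ge1+w\}$, and let $\Gamma_z^+$ be the cone over it. By convexity of $\gamma_J$ and symmetry, $|U_z^+|\ge|U_z|/2$. So $\sigma^dv_z\le C\eta|\Gamma_z^+\cap K|$. On $\Gamma_z^+$ we have
$$\frac{\gamma_J}{\gamma_K}\ge\frac{1+w}{1+w/2}\ge1+\frac w3 .$$
Hence $\Gamma_z^+\cap J\subset(1+w/3)^{-1}K$, and so $|\Gamma_z^+\cap(K\setminus J)|\ge\frac w4|\Gamma_z^+\cap K|$. Summing over the disjoint cones gives
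$$\sigma^d\sum_{z\in N}v_z\le C\eta|K\setminus J|/w.\tag{6}$$
Since $(\#N)^2\le\sum v_z\sum v_z^{-1}$, inequalities (4)–(6) give (2) and (3).

*Covering.* Choose such an $N$ of maximal size. For $z\in W$ there are $z'\in N$ and $p\in\Gamma_z\cap\Gamma_{z'}\cap\partial K$. Write $p=\lambda(z+\sigma h)$ with $h\in M_z$. Then $\lambda\le2$ and $|\lambda-1|\le2\sigma\eta$, so $p\in z+4\sigma M_z$. Likewise $p\in z'+4\sigma M_{z'}$.

Lemma 5 gives $M_{z'}\subset2M_{(1+\eta)K}(p)\subset3M_z$. Therefore $z'\in z+16\sigma M_z=z+\tau M_z$. $\square$

## 4. Testing a block of levels

Lower bounds for a quasi-concave $g$ pass to convex hulls. Upper bounds are harder, because a region of $g$ may send a thin spike between the test points. The next lemma shows that, among a bounded number of consecutive level surfaces of $f$, one always detects the spike.

**Lemma 8.** *Let $0<\theta\le1/2$ and $k=\lceil2d/\theta\rceil+2$. Let $f$ be continuous and $0<4k\varepsilon<\alpha<1$. Suppose that $\eta\in(0,1]$ satisfies*
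$$K_\beta+3\eta(K_\beta-K_\beta)\subset K_{\beta-\varepsilon}\qquad\text{for }\ \alpha-4k\varepsilon+\varepsilon\le\beta\le\alpha .$$
*Put $q=|K_{\alpha-4k\varepsilon}|/|K_\alpha|$. There is a set $S$ with*
$$\#S\le C(d,\theta)\,\eta^{-(d-1)/2}\,q^{1/2}\Big(\frac{q-1}{\eta}\Big)^{\theta}\tag{7}$$
*such that every quasi-concave $g$ with $|g-f|\le\varepsilon$ on $S$ satisfies*
$$K_\alpha\subset\{g\ge\alpha-2\varepsilon\},\qquad\{g\ge\alpha\}\subset K_{\alpha-4k\varepsilon}.\tag{8}$$

*Proof.* Put $\alpha_i=\alpha-4i\varepsilon$ and $L_i=K_{\alpha_i}$ for $0\le i\le k$. By John's theorem we may choose the origin so that $E\subset L_0\subset dE$ for a centered ellipsoid $E$. Write $\gamma_i=\gamma_{L_i}$. Then
$$|L_i^\circ|\le C/|L_0|,\qquad(1+3\eta)L_i\subset K_{\alpha_i-\varepsilon}\subset L_{i+1}\quad(i<k).$$
In particular $q-1\ge\eta$.

The volume of $\operatorname{conv}(E\cup\{x\})$ is at least $\gamma_E(x)|E|/C$. Hence $\gamma_0\le C_0q$ on $L_k$, for some $C_0=C_0(d)\ge1$.

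*Construction.* For $0\le i\le k-2$, let $N_i$ be a $\frac14$-net of $\partial L_i$ from Lemma 7. For each integer $j\ge0$ with $2^j\eta\le C_0q$, put
$$\tau_j=2^{-1-j/(k-2)},\qquad w_j=\tfrac13\min(1,2^j\eta).$$
For $1\le i\le k-2$, let $N_{ij}$ be a $\tau_j$-net, again from Lemma 7, of
$$W_{ij}=\{z\in\partial L_i:\gamma_0(z)\ge1+w_j\}.$$
Let $S$ be the union of:

- the sets $(1+3\eta)N_i$;
- the radial projection of $N_0$ onto $\partial L_1$;
- the radial projections of the $N_{ij}$ onto $\partial L_{i+1}$.

*Size.* By (2), $\#N_i\le C\eta^{-(d-1)/2}q^{1/2}$. We have $\tau_j^{-d}\le2^{d+j\theta/2}$ and $w_j\ge2^j\eta/(3C_0q)$. Apply (2) and (3) with $J=L_0$, and use $\min(u,v)^{1/2}\le u^{1/2-\theta}v^\theta$. This gives
$$\#N_{ij}\le C\,2^{j\theta/2}\eta^{-(d-1)/2}\min\Big(q,\frac{q-1}{w_j}\Big)^{1/2}\le C\,2^{-j\theta/2}\eta^{-(d-1)/2}q^{1/2}\Big(\frac{q-1}\eta\Big)^\theta .$$
Summing over $i$ and $j$ proves (7).

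*Lower bound on $g$.* Suppose $h_{L_i}(u)=\langle u,z\rangle=1$ with $z\in\partial L_i$. Choose $z+h/4\in N_i$ with $h\in M_z$. Since $z-h\in(1+\eta)L_i$, we have $\langle u,h\rangle\ge-\eta$. Comparing support functions, $\operatorname{conv}N_i\supset(1-\eta/4)L_i$.

So the convex hull of $(1+3\eta)N_i$ contains $(1+\eta)L_i$. On $(1+3\eta)N_i$ we have $g\ge f-\varepsilon\ge\alpha_i-2\varepsilon$. Hence
$$g\ge\alpha_i-2\varepsilon\quad\text{on }(1+\eta)L_i,\qquad0\le i\le k-2.\tag{9}$$
This includes the first assertion of (8).

*Upper bound on $g$.* Suppose that $g(x')\ge\alpha$ for some $x'\notin L_k$. By (9) and quasi-concavity, the point $x\in[0,x']\cap\partial L_k$ has $g(x)\ge\alpha-2\varepsilon$. Put $\rho_i=\gamma_i(x)-1$, so that
$$C_0q\ge\rho_0\ge\rho_1\ge\dots\ge\rho_{k-1}\ge\eta .$$
We claim that, for some $i$ and $\tau$, the point $z=x/(1+\rho_i)\in\partial L_i$ lies in a set whose $\tau$-net was projected onto $\partial L_{i+1}$, and that
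$$\rho_{i+1}\ge2\tau\rho_i.\tag{10}$$

If $\rho_1\ge\rho_0/2$, take $i=0$ and $\tau=1/4$. Otherwise choose $j$ with $2^j\eta\le\rho_0<2^{j+1}\eta$. Then
$$\prod_{i=1}^{k-2}\frac{\rho_{i+1}}{\rho_i}=\frac{\rho_{k-1}}{\rho_1}\ge2^{-j},$$
so (10) holds with $\tau=\tau_j$ for some $1\le i\le k-2$. Moreover
$$\gamma_0(z)\ge\frac{1+\rho_0}{1+\rho_0/2}\ge1+w_j,$$
so $z\in W_{ij}$. This proves the claim.

Take a point $y=z+\tau h$ of that net, where $z\pm h\in(1+\eta)L_i\subset L_{i+1}$. Let $G=\operatorname{conv}(\{x\}\cup(1+\eta)L_i)$. From $y=(1-\tau)z+\tau(z+h)$ we get
$$\gamma_G(y)\le\frac{1-\tau}{1+\rho_i}+\tau=\frac{1+\tau\rho_i}{1+\rho_i}.$$
From $(1+\tau)z=y+\tau(z-h)$ and (10) we get
$$\gamma_{i+1}(y)\ge(1+\tau)\frac{1+\rho_{i+1}}{1+\rho_i}-\tau\ge\frac{1+\tau\rho_i}{1+\rho_i}.$$
Hence the test point $y^*=y/\gamma_{i+1}(y)$ lies in $G$. By (9) and quasi-concavity, $g(y^*)\ge\alpha_i-2\varepsilon$.

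But $y^*\in\partial L_{i+1}$, so $f(y^*)=\alpha_i-4\varepsilon$ by continuity. This contradicts $|g-f|\le\varepsilon$ on $S$. $\square$

## 5. Proof of Theorem 1

Fix the parameter of Lemma 8, and hence $k$, together with an integer $\ell\ge1$. Put $H=4k\ell\varepsilon$ and $m=\lfloor1/H\rfloor-2$. If $m<1$, then $3H>1$ and the empty set is an $(\varepsilon,12k\ell)$-test set. Assume $m\ge1$.

For $1\le b\le m$, divide $I_b=[bH,(b+1)H]\subset[H,1-H]$ into $\ell$ equal intervals. One of them, $[\beta_b-4k\varepsilon,\beta_b]$, satisfies
$$q_b:=\frac{|K_{\beta_b-4k\varepsilon}|}{|K_{\beta_b}|}\le\Big(\frac{|K_{bH}|}{|K_{(b+1)H}|}\Big)^{1/\ell}.\tag{11}$$
Let $S_b$ be the set given by Lemma 8 at level $\beta_b$, with $\eta$ specified below. Put $S=\bigcup_bS_b$.

Let $g\ge0$ be quasi-concave with $|g-f|\le\varepsilon$ on $S$. By (8), for $1\le b\le m$,
$$f(x)\ge(b+1)H\ \Rightarrow\ g(x)\ge bH,\qquad f(x)<bH\ \Rightarrow\ g(x)<(b+1)H .$$
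Since $mH>1-3H$, these implications give $|\min(g,1)-f|\le3H$ everywhere. So $S$ is an $(\varepsilon,12k\ell)$-test set. It remains to count its points.

**(a)** Use Lemma 8 with parameter $\theta/2$ and $\eta=\delta/(3R)$, and take $\ell=\lceil2d/\theta\rceil$. The set $K_{1-\varepsilon}\subset K_\varepsilon$ contains a ball of radius $\delta$. Hence $\delta\le R$, and (11) gives
$$q_b\le(R/\delta)^{d/\ell}\le(R/\delta)^{\theta/2}.$$
By (7), $\#S_b\le C(d,\theta)(R/\delta)^{(d-1)/2+\theta}$. There are at most $1/\varepsilon$ blocks.

**(b)** Use Lemma 8 with parameter $1/2$, and take $\ell=\lceil8a\rceil$. Put $b$ in group $j$ if $j\ge2$ is the least integer with $I_b\subset[2^{-j},1-2^{-j}]$. Group $j$ has $n_j\le2^{2-j}/H$ members.

By (R1), in group $j$ we may take $\eta=\frac13c\,\varepsilon\,2^{-j/(2d)}$. By (11) and (R2), the product of the $q_b$ over the group is at most $2^{j/8}$. Since all $q_b\ge1$, both $\max q_b$ and $\sum(q_b-1)$ over the group are at most $2^{j/8}$. By (7) and Cauchy–Schwarz, the group contributes at most
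$$C\varepsilon^{-d/2}2^{j/4}\sum_b\sqrt{q_b(q_b-1)}\le C\varepsilon^{-d/2}2^{j/4+j/8}\sqrt{n_j}\le C\varepsilon^{-(d+1)/2}2^{-j/8}$$
points, with $C=C(d,c)$. Summing over $j$ proves (b).

**(c)** Let $f(x)=\psi(|x|)$, where $\psi$ is continuous, nonincreasing and compactly supported, with $\psi(0)=1$. For a unit vector $u$, $r\ge1/4$ and $0<t\le1/4$, define
$$g_{u,r,t}(x)=\begin{cases}\psi(\max(|x|,r+t)),&\langle x,u\rangle>r,\\ f(x),&\text{otherwise.}\end{cases}$$
Each region of $g_{u,r,t}$ is either $K_\alpha$ or $K_\alpha\cap\{\langle x,u\rangle\le r\}$. So $g_{u,r,t}\in\mathcal Q$, and its maximum is $1$.

We have $\|g_{u,r,t}-f\|_\infty=\psi(r)-\psi(r+t)$, and the two functions agree outside the cap
$$V=\{x:\langle x,u\rangle>r,\ |x|<r+t\}.$$
A test set must therefore meet every cap with $\psi(r)-\psi(r+t)>A\varepsilon$.

If $x\in V$, then $\langle x/|x|,u\rangle>1-4t$. For uniformly random $u$ this gives
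$$\Pr(x\in V)\le Ct^{(d-1)/2}\,\mathbf 1\{r<|x|<r+t\}.\tag{12}$$

For $s=1$, take $\psi(r)=(1-r)_+$ and $t=2A\varepsilon$. Let $r$ be uniform on $[\frac14,\frac12]$ and independent of $u$. Then $\Pr(x\in V)\le Ct^{(d+1)/2}$ for every $x$, and the union bound proves the claim.

For $s<1$, take $\psi(r)=1-\phi(r-1)$. Here $\phi$ is the $s$-Hölder distribution function of the uniform measure on the Cantor set with contraction ratio $2^{-1/s}$. Choose $n$ with $A\varepsilon<2^{-n}\le2A\varepsilon$, and put $t=2^{-n/s}$. Let $r-1$ be uniform among the left endpoints of the $2^n$ intervals of generation $n$.

Then $\psi(r)-\psi(r+t)=2^{-n}$, and $\Pr(x\in V)\le C2^{-n}t^{(d-1)/2}$. The union bound again proves the claim. $\square$

## 6. Proof of Theorem 2

**Upper bounds.** For $i=1$, inequality (1) is the union bound over the test set of Theorem 1(b).

If $E_n^{(1)}\le A\varepsilon$, then $K_{\beta+A\varepsilon}\subset K^n_\beta\subset K_{\beta-A\varepsilon}$ for $\beta\in I$. The Lipschitz assumption now gives the case $i=2$.

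For $i=3$, apply Lemma 8 with $\theta=1/2$ at the levels $\alpha$ and $\alpha+2\varepsilon$. By (R1) we may take $\eta\asymp\varepsilon$, and the Lipschitz assumption gives $q-1=O(\varepsilon)$. So accuracy $\varepsilon$ at $O(\varepsilon^{-(d-1)/2})$ points forces
$$K_{\alpha+2\varepsilon}\subset K_\alpha^n\subset K_{\alpha-4k\varepsilon}.$$
This proves (1). Statements (a) and (b) follow by Markov's inequality.

**Sharpness.** Let $f(x)=(1-|x|)_+$, and fix numbers $t_n\in(0,1/4]$. For $P$ with mean $\mu$ and nonsingular covariance $\Sigma$, put $w=\Sigma^{-1/2}(x-\mu)$. Define $D(x|P)=f(w)$, with one exception.

Suppose that $P$ is uniform on $n\ge d+2$ distinct points, and that among their standardized versions $Y_1,\dots,Y_n$ a unique one, $Y$, has largest norm. Then define
$$D(x|P)=g_{u,r,t_n}(w),\qquad u=Y/|Y|,\qquad r=\tfrac14\big(1+F_n(|Y|)\big),$$
where $F_n$ is the distribution function of $\max_j|Y_j|$ for a standard Gaussian sample. An affine map changes $w$ and all $Y_j$ by a common orthogonal map. So $D$ is a convex depth with maximum $1$.

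Let $P_n$ be the empirical measure of a standard Gaussian sample, and let $f_n=D(\cdot|P_n)$. The population depth is $f$. It is classical that $(Y_j)$ is independent of the sample mean and covariance $(\mu_n,\Sigma_n)$, and that its law is invariant under common orthogonal maps.

For $n\ge d+2$, the $|Y_j|^2$ are distinct nonconstant rational functions of the sample. So ties have probability zero and $F_n$ is continuous. It follows that $u$, $r$ and $(\mu_n,\Sigma_n)$ are independent, with $u$ uniform on the sphere and $r$ uniform on $[\frac14,\frac12]$.

The standardization error $b_n=\sup_x|f(w)-f(x)|$ is at most $C\min(1,|\mu_n|+\|\Sigma_n-\mathrm{Id}\|)$. Hence $\Pr(b_n>s)\le Ce^{-ns^2/C}$ for all $s>0$. By (12), with $\kappa=(d+1)/2$,
$$|f_n(x)-f(x)|\le b_n+t_n\mathbf 1\{w\in V\},\qquad\Pr(w\in V)\le Ct_n^{\kappa}.\tag{13}$$

On the other hand, $E_n^{(1)}\ge t_n-b_n$. At the level $1-r-t_n/2$, which lies in $I=[\frac14,\frac34]$, a cap of height $t_n/2$ is cut from the standardized region. So $E_n^{(2)}\ge t_n/2-O_P(n^{-1/2})$.

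For $i=3$, use $r=(1-t_n)/2$ and $\alpha=1/2$ instead. Then (13) holds with $\kappa=(d-1)/2$, and $E_n^{(3)}\ge t_n/2-O_P(n^{-1/2})$.

Now let $\kappa>0$. For large $n$, take $t_n=n^{-p/(2p+2\kappa)}$ in case (a), and $t_n=\sqrt{(\log n)/n}$ in case (b). By (13), the respective hypothesis holds with $\sigma_n=C'n^{-1/2}$ for a large constant $C'$. Since $\sqrt n\,t_n\to\infty$, we have $\Pr(E_n^{(i)}\ge t_n/4)\to1$. $\square$

## 7. Proof of Theorem 3

The entries "always" are immediate. We use them below without comment.

### Sufficiency

*Assume Con.* Theorem 1(a) shows that PtwD and RC imply UniD. It remains to derive PtwD from PtwR and RC.

If $f(x)<\alpha<1$, then $x$ has positive distance from $K_\alpha$, so $f_n(x)<\alpha$ eventually. If $f(x)=1$, RC supplies the upper bound. If $0<\alpha<f(x)$, then $x\in\operatorname{int}K_\alpha$. Uniform convergence of support functions then gives $x\in K_\alpha^n$ eventually.

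*Assume Mon,* so that $\alpha\mapsto K_\alpha$ is continuous. UniD gives $K_{\alpha+\varepsilon}\subset K^n_\alpha\subset K_{\alpha-\varepsilon}$ eventually, and hence PtwR.

To pass from PtwR to ComR, partition a compact interval so that the regions at consecutive partition points are within $\varepsilon$. If the errors at the partition points are at most $\varepsilon$, nestedness makes all errors on the interval at most $2\varepsilon$.

*Assume Mon, Dim and PtwD.* We prove PtwR. Fix $\alpha\in(0,1)$ and $\varepsilon>0$. By Mon, some finite subset of $\{f>\alpha\}$ is $\varepsilon$-dense in $K_\alpha$. It lies in $K_\alpha^n$ eventually.

It remains to bound $K^n_\alpha$ from outside. If $d=1$, the two points at distance $\varepsilon$ from the interval $K_\alpha$ are eventually outside $K_\alpha^n$, which suffices.

If $d\ge2$, Dim and left continuity give $0<\beta<\beta'\le\alpha$ such that $K_{\beta'}$ has interior points and $\delta_H(K_\beta,K_\alpha)\le\varepsilon$. The vertices of a full-dimensional simplex in $K_{\beta'}$ eventually lie in $K^n_\beta$. So $K^n_\beta$ eventually contains a fixed ball with center $o\in K_\beta$.

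Suppose that infinitely many $K^n_\beta$ contain a point at distance at least $\varepsilon$ from $K_\beta$. By convexity they contain a point $x_n$ at distance exactly $\varepsilon$. Pass to a subsequence with $x_n\to x$, and choose $\lambda\in(0,1)$ with $y=(1-\lambda)x+\lambda o\notin K_\beta$.

Then $y=(1-\lambda)x_n+\lambda o_n$ with $o_n\to o$. So $y\in K_\beta^n$ eventually along the subsequence, contradicting $f_n(y)\to f(y)<\beta$. Thus $K_\alpha^n\subset K^n_\beta$ eventually lies within $2\varepsilon$ of $K_\alpha$.

### Necessity

All sequences below lie in $\mathcal Q$ and satisfy RC.

*Con fails.* By upper semicontinuity, there are $x$ and $v_n\to0$ with $\limsup f(x+v_n)<f(x)$.

- The translates $f(\cdot+v_n)$ satisfy ComR but not PtwD.
- The functions $f_n(y)=\max_{|v|\le|v_n|}f(y+v)$ satisfy PtwD. They fail UniD, since $f_n(x+v_n)\ge f(x)$.

*Mon fails at $\alpha_0$.*

- The functions $\frac n{n+1}f$ satisfy UniD. They fail PtwR, since their $\alpha_0$-regions lie in $\operatorname{cl}\{f>\alpha_0\}\ne K_{\alpha_0}$.
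- The functions $\min(1,\frac{n+1}nf)$ satisfy PtwR by left continuity. They fail ComR along the levels $\frac{n+1}n\alpha_0$.

*Mon holds and Dim fails at $\alpha$.* Then $d\ge2$ and $K_\alpha$ has no interior points. Let $\alpha_0\le\alpha$ be the supremum of the levels whose regions have interior points, with $\alpha_0=0$ if there are none. The set $\{f>\alpha_0\}$ is a nested union of lower-dimensional convex sets, so it lies in a hyperplane $\Pi$.

If $\alpha_0>0$, then $K_{\alpha_0}\subset\Pi$ by Mon, and $K_{\alpha_0}$ is the intersection of the regions with interior points. Since Dim fails, we can choose $x\in K_{\alpha_0}\setminus K_\alpha$. If $\alpha_0=0$, choose any $x\in\Pi\setminus K_\alpha$.

Take $x_n\to x$ with $x_n\notin\Pi$. The sets $\operatorname{conv}(K_\beta\cup\{x_n\})$, $0<\beta\le1$, are nested and left continuous. They are therefore the regions of some $f_n\in\mathcal Q$ with $f\le f_n\le1$.

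A point $y\notin K_\beta$ is eventually outside $K_\beta^n$. For $\beta\le\alpha_0$, this holds because $x\in K_\beta$. For $\beta>\alpha_0$, it holds because $K_\beta^n\cap\Pi=K_\beta$ and $K_\beta^n$ lies within $|x_n-x|$ of $\Pi$.

So PtwD holds. PtwR fails at $\alpha$, because $x_n\to x\notin K_\alpha$. $\square$

## 8. Proof of Theorem 4

We use two known facts [14, 16]. Zonoid depths belong to $\mathcal Q$ and have maximum $1$. For each $\alpha\in(0,1)$, the sample regions $\{Z_n\ge\alpha\}$ converge almost surely to $\{Z\ge\alpha\}$ in Hausdorff distance.

The number $1/Z(x)$ is the least $\lambda$ such that some probability measure $Q\le\lambda P$ has mean $x$. Mixing such measures shows that $1/Z$ is convex. The same holds for $1/Z_n$.

For $x\in\mathcal C$, let $T_{x,n}$ be the convex cone generated by $X_1-x,\dots,X_n-x$. Every support point of $P$ is a limit of means of $P$ conditioned on small balls, and these means lie in $\mathcal C$. Hence, almost surely,
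$$\{Z_n>0\}\subset x+T_{x,n}\subset x+\operatorname{cl}T_x.\tag{14}$$

**Step 1: for fixed $x$, $\liminf Z_n(x)\ge Z(x)$ almost surely.**

Let $\phi P$, with $0\le\phi\le1$, attain $Z(x)$. Put
$$\xi_i=\phi(X_i)(X_i-x),\qquad\zeta_i=\frac{X_i-x}{1+|X_i-x|},$$
and let $L$ be the linear span of the support of $\xi_1$. By the strong law, $m_n=\frac1n\sum\xi_i\to0$. Also $B_n=\frac1n\sum\xi_i\zeta_i^T$, viewed as an operator on $L$, converges to a positive definite operator. Hence $v_n=-B_n^{-1}m_n\to0$.

For large $n$, the weights
$$a_i=\phi(X_i)\frac{1+\langle v_n,\zeta_i\rangle}{1+|v_n|}$$
lie in $[0,1]$ and satisfy $\sum a_i(X_i-x)=0$. Therefore $Z_n(x)\ge\frac1n\sum a_i\to Z(x)$.

**Step 2: sufficiency.**

We adapt the argument of Gale, Klee and Rockafellar [10] for convex functions on polytopes. Fix $\varepsilon\in(0,1)$ and $x$ with $Z(x)\ge\varepsilon$. Choose $y_1,\dots,y_m\in\mathcal C$ such that the $y_j-x$ generate $T_x$.

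For $0<s<1$, consider the polytope
$$\Delta_s=x+s\operatorname{conv}\{0,y_1-x,\dots,y_m-x\}.$$
By Carathéodory's theorem for cones, it is a neighborhood of $x$ relative to $x+T_x$. On $\Delta_s$, convexity gives
$$\frac1Z\le\frac1{Z(x)}+s\max_j\frac1{Z(y_j)},$$
and likewise for $Z_n$. By Step 1, we can fix a nonrandom $s$ such that $Z$, and almost surely $Z_n$ for large $n$, exceed $Z(x)-\varepsilon$ on $\Delta_s$.

Choose a closed ball $U$ about $x$ such that $U\cap(x+T_x)\subset\Delta_s$ and $Z<Z(x)+\varepsilon$ on $U$. Convergence of the regions gives $Z_n\le Z(x)+\varepsilon$ on $U$ eventually. (This is trivial if $Z(x)+\varepsilon\ge1$.)

The cone $T_x$ is closed, so by (14) both $Z$ and $Z_n$ vanish outside $x+T_x$. Thus $|Z_n-Z|\le2\varepsilon$ on $U$ eventually, almost surely.

The interiors of finitely many such balls cover the compact set $\{Z\ge\varepsilon\}$. Outside their union $Z<\varepsilon$, and convergence of the regions gives $Z_n<\varepsilon$ there eventually. So $\limsup\|Z_n-Z\|_\infty\le2\varepsilon$ almost surely. Let $\varepsilon\to0$ along a sequence.

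**Step 3: necessity.**

We first show that if a fixed vector $v$ lies in $T_{x,n}$ with positive probability, then $v\in T_x$. On some event $G$ of positive probability we can write $v=\sum\lambda_i(X_i-x)$ with bounded measurable $\lambda_i\ge0$. For instance, take the coefficient vector of least norm. Taking expectations,
$$\Pr(G)\,v=\int(y-x)\phi(y)\,dP(y),\qquad\phi(y)=\sum_i\mathbb E(\lambda_i\mathbf 1_G\mid X_i=y).$$
The function $\phi$ is bounded and nonnegative. Either $v=0$, or the barycenter of $\phi P$ lies in $\mathcal C$. In both cases $v\in T_x$.

Now suppose that $T_x\subset T_{x,n}$ with positive probability. Since $T_{x,n}$ is closed, (14) gives $\operatorname{cl}T_x=T_{x,n}$ on that event. The preceding paragraph then gives $\operatorname{cl}T_x=T_x$. So $T_x$ is finitely generated.

Consequently, if $T_x$ is not finitely generated, then almost surely for every $n$ there is $y\in\mathcal C$ with $y-x\notin T_{x,n}$. By (14), $Z_n(x+s(y-x))=0$ for all $s>0$. Convexity of $1/Z$ gives
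$$\liminf_{s\downarrow0}Z(x+s(y-x))\ge Z(x).$$
Hence $\|Z_n-Z\|_\infty\ge Z(x)>0$. $\square$
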